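# A short proof that information dissipates along a chain of Gaussian channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Polyanskiy and Wu proved that a message sent through $n$ Gaussian channels by power-constrained relays is forgotten at a logarithmic rate, whether dependence is measured by total variation, mutual information or correlation. We derive all parts of their theorem, in every dimension, from one elementary observation. The Gaussian channel is a mixture in which one component, of weight $1/(2\sqrt n)$, outputs pure noise except on a rare event. The same argument also determines the largest possible mutual information up to a universal factor, and improves the known dependence on the dimension.

## 1. Introduction

Consider a Markov chain
$$W\to X_1\to Y_1\to X_2\to\cdots\to X_n\to Y_n .$$
Each link $X_j\to Y_j$ is the Gaussian channel $G_x=\mathcal N(x,I_d)$ on $\mathbb R^d$. The relays $Y_{j-1}\to X_j$ are arbitrary and may be randomized. The only constraint is $\mathbb E|X_j|^2\le dE$ for all $j$, where $E>0$. Logarithms are natural.

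Besides the mutual information $I(W;Y)$, we consider
$$T(W;Y)=\mathrm{TV}(P_{WY},P_W\otimes P_Y),\qquad R(W;Y)=\sup_{g\in L_2(P_Y)}\rho^2\big(W,g(Y)\big),$$
where $\rho$ is the correlation coefficient. Whenever $R$ appears, $W$ is real with finite nonzero variance, and we normalize it so that $\mathbb EW=0$ and $\mathbb EW^2=1$.

### Previous results

The main theorem of Polyanskiy and Wu [1, Theorem 1] states that, with universal constants $C,C'$,
$$T(W;Y_n)\le \frac{C\,dE}{\log n},\tag{1}$$
$$I(W;Y_n)\le C'd^2E\,\frac{\log\log n}{\log n},\tag{2}$$
$$R(W;Y_n)\to0.\tag{3}$$
The rate in (3) is $O(1/\log n)$ for finitely valued $W$, and $O(\log\log n/\log n)$ for sub-Gaussian $W$.

Inequality (2) must be read for $n$ large in terms of $E$. The non-asymptotic bound from which [1] obtains it contains a term in $\log(1/E)$, and we show in Section 4 that (2) is false uniformly in $E$.

The proof in [1] computes the *Dobrushin curve* of the channel by coupling and transfers it to $T$ by joint concavity. It then analyzes a nonlinear recursion to get (1). A covering argument and Fano's inequality give (2). The three assertions in (3) have three separate proofs, which use rate–distortion theory with weak compactness, a $\chi^2$ bound, and Orlicz duality.

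The simplest earlier proof of (2) that I know is due to Calmon, Polyanskiy and Wu [2, Section 3], for $d=1$. They truncate the input and apply the theorem that the Kullback–Leibler contraction coefficient is at most Dobrushin's coefficient [3]. That argument concerns only mutual information, and Pinsker's inequality does not recover the rate (1) from it. More recently, Lee, Lu, Makur and Singh [4] extended Dobrushin curves from pairs to families of input distributions.

### What is new

Throughout, put
$$\lambda=\tfrac12\log n,\qquad \varepsilon=\frac{dE}{\lambda}=\frac{2dE}{\log n}.$$

**Theorem 1.** *For all $d\ge1$, $E>0$, $n\ge2$ and $s\ge0$,*
$$T(W;Y_n)\le3\varepsilon,\tag{a}$$
$$I(W;Y_n)\le\varepsilon\Big[2+\log^+\frac1\varepsilon+\frac d2\log\Big(1+\frac\lambda d\Big)\Big],\tag{b}$$
$$R(W;Y_n)\le(1+s)\varepsilon+\mathbb E(W^2-s)_++\frac2\lambda.\tag{c}$$

This contains (1)–(3) with all their rates, as Section 3 checks. The main contribution is the proof in Section 2, where one explicit splitting of the Gaussian channel gives one linear recursion for all three quantities. It needs no contraction coefficients or curves, optimal couplings, quantization, compactness or Orlicz norms.

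Changing one auxiliary distribution in that proof gives a sharper result, which to my knowledge is new.

**Theorem 2.** *For all $d\ge 1$, $E>0$ and $n\ge2$,*
$$I(W;Y_n)\le\varepsilon\Big[d+2+\log^+\frac1\varepsilon\Big].\tag{4}$$
*If $n\ge3$ and $\varepsilon\le1$, then the supremum of $I(W;Y_n)$ over all messages and relays is within universal constant factors of*
$$dE\,\min\Big\{1,\ \frac{d+\log(1/\varepsilon)}{\log n}\Big\}.\tag{5}$$

For fixed $d$ and $E$, the factor $C'd^2E$ in (2) can therefore be replaced by $(2+o(1))\,dE$.

**Credit for ideas.** Splitting a kernel into a mixture goes back to Doeblin. Niesen, Fragouli and Tuninetti [5] combined splitting with convexity to study cascades of discrete channels. Subramanian, Vellambi and Land [6] did so for Gaussian cascades with peak-constrained finite codebooks. Our additional step is to construct, by a rejection-sampling test, a component that works for unbounded inputs and whose weight does not depend on $d$. Conditioning on a rare event and applying the capacity bound, as in (10), follows [1, 2]. For mutual information, an affine inequality similar to (9) appears in [2, Lemma 1].

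## 2. Proof of Theorem 1

We use the chain rule for mutual information and the following textbook facts [7].

* **Pinsker's inequality:** $2\,\mathrm{TV}(\mu,\nu)^2\le D(\mu\|\nu)$.
* **The Gaussian capacity bound:** if $U\sim\mathcal N(0,I_d)$ is independent of $X$ and $\mathbb E|X|^2\le dS$, then $I(X;X+U)\le\frac d2\log(1+S)\le dS/2$.
* **Convexity and data processing:** for fixed $P_W$, each $F\in\{T,I,R\}$ is convex in $P_{WY}$. Also $F(W;Y)\le F(W;X)$ whenever $W\to X\to Y$.

For $R$, the last two properties follow from the formulas
$$R(W;Y)=1-\inf_g\mathbb E\big(W-g(Y)\big)^2=\mathbb E\big[\mathbb E[W|Y]^2\big].$$
The first is a supremum of affine functions of $P_{WY}$. The second decreases under processing, by Jensen's inequality.

### Step 0. Starting values

We have
$$R(W;Y_2)\le1,\qquad I(W;Y_2)\le dE/2,\qquad T(W;Y_2)\le dE/2.\tag{6}$$
The first bound is trivial, and the second is the capacity bound. The third is needed only to keep (a) uniform as $E\to0$. To prove it, note that $X_1$ and $Y_2$ are independent given $Y_1$, so
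$$P_{X_1Y_2}-P_{X_1}\otimes P_{Y_2}=\mathbb E\big[(P_{X_1|Y_1}-P_{X_1})\otimes(P_{Y_2|Y_1}-P_{Y_2})\big].$$
Data processing, Cauchy–Schwarz and Pinsker's inequality now give
$$\begin{aligned}T(W;Y_2)\le T(X_1;Y_2)&\le2\,\mathbb E\big[\mathrm{TV}(P_{X_1|Y_1},P_{X_1})\,\mathrm{TV}(P_{Y_2|Y_1},P_{Y_2})\big]\\&\le\sqrt{I(X_1;Y_1)\,I(Y_1;Y_2)}\le dE/2.\end{aligned}$$

If $\lambda<2$, then $dE/2<\varepsilon$ and $1<2/\lambda$, so (6) and data processing already prove the theorem. From now on assume $\lambda\ge2$.

### Step 1. Split off a weak channel

Let $\varphi$ be the standard Gaussian density on $\mathbb R^d$, and let $Z,U$ be independent standard Gaussian vectors. Define a channel $K$ whose output on input $x$ is
$$\widetilde Y=\begin{cases}x+U&\text{on the event }A_x=\{\varphi(Z)>e^{\lambda}\varphi(Z-x)\},\\ Z&\text{otherwise.}\end{cases}$$
In words, $K$ outputs the pure noise $Z$ unless that value would be too unlikely as an output of $G_x$.

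**Lemma.** *Let $\delta=\frac12e^{-\lambda}=1/(2\sqrt n)$. There is a channel $K'$ such that*
$$G=\delta K+(1-\delta)K'.\tag{7}$$
*Moreover, for every $x$,*
$$\mathbb P(A_x)\le|x|^2/\lambda.\tag{8}$$

*Proof.* Each of the two cases contributes at most $e^\lambda\varphi(y-x)$ to the density of $\widetilde Y$ at $y$. For the first case, this holds because the density of $U$ is at most $e^\lambda\varphi$. For the second, it is the definition of $A_x$. Hence $\delta K_x\le G_x$, and $K'=(G-\delta K)/(1-\delta)$ is a channel.

Inequality (8) is trivial if $|x|^2\ge\lambda$. Otherwise,
$$A_x=\big\{|x|^2/2-\langle x,Z\rangle>\lambda\big\}\subseteq\big\{\langle x,Z\rangle<-\lambda/2\big\}.$$
By symmetry and Chebyshev's inequality, the last event has probability at most $2|x|^2/\lambda^2\le|x|^2/\lambda$. ∎

### Step 2. Reduce the chain to one use of the weak channel

Let $\widetilde Y_j$ and $Y_j'$ be the outputs of $K$ and $K'$ on the input $X_j$ of the original chain. Let $F\in\{T,I,R\}$ and $j\ge2$. Data processing gives $F(W;Y_j')\le F(W;Y_{j-1})$. By (7) and convexity,
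$$F(W;Y_j)\le\delta\,F(W;\widetilde Y_j)+(1-\delta)\,F(W;Y_{j-1}).\tag{9}$$

Since $n\ge e^4$, we have $(1-\delta)^{n-2}\le e^{-\sqrt n/3}\le1/\lambda$. The last inequality follows by using $e^u\ge eu$ twice: $e^{\sqrt n/3}\ge e\sqrt n/3\ge e^2\lambda/3$. Iterating (9) therefore gives
$$F(W;Y_n)\le\max_jF(W;\widetilde Y_j)+\frac{F(W;Y_2)}{\lambda}.\tag{$*$}$$
By (6), the last term is at most $\varepsilon/2$ for $T$ and $I$, and at most $1/\lambda$ for $R$.

### Step 3. Bound one use of the weak channel

Fix $j$, and write $X=X_j$, $\widetilde Y=\widetilde Y_j$ and $A=A_X$. Here $(W,X)$, $Z$ and $U$ are independent, and $A$ is determined by $(X,Z)$. By construction and (8),
$$\widetilde Y=Z\ \text{ outside }A,\qquad p:=\mathbb P(A)\le\varepsilon.$$
If $p=0$, all three quantities vanish, so assume $p>0$.

**Total variation.** Both $P_{W\widetilde Y}$ and $P_W\otimes P_{\widetilde Y}$ are within total variation $p$ of $P_{WZ}=P_W\otimes P_Z$. Thus $T(W;\widetilde Y)\le2\varepsilon$, and $(*)$ gives (a).

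**Mutual information.** Reveal $Z$, then $\mathbf 1_A$, then $\widetilde Y$. The first is independent of $X$. The second has entropy at most $p\log(e/p)$. The third adds nothing outside $A$. Since $U$ is independent of $(X,Z)$ also conditionally on $A$, the chain rule gives
$$\begin{aligned}I(W;\widetilde Y)\le I(X;Z,\mathbf 1_A,\widetilde Y)&\le p\log\frac ep+p\,I(X;X+U\mid Z,A)\\&\le p\log\frac ep+p\,I(X;X+U\mid A).\end{aligned}\tag{10}$$
Because $\mathbb E[|X|^2\mid A]\le dE/p$, the last term is at most $\frac{pd}2\log(1+E/p)$. This expression increases with $p$, and $p\log(e/p)$ increases on $(0,1]$. Hence
$$I(W;\widetilde Y)\le\varepsilon\Big(1+\log^+\frac1\varepsilon\Big)+\frac{\varepsilon d}2\log\Big(1+\frac E\varepsilon\Big).$$
As $E/\varepsilon=\lambda/d$, inequality $(*)$ gives (b).

**Correlation.** Fix $g$ and condition on $Z$. Then $c=g(Z)$ and $q=\mathbb P(A\mid Z)$ are constants, while $W$ still has mean $0$ and variance $1$. By Cauchy–Schwarz, the covariance $\mathbb E[W\mathbf 1_{A^c}\mid Z]$ has absolute value at most $\sqrt{q(1-q)}$. Therefore
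$$\begin{aligned}\mathbb E\big[(W-g(\widetilde Y))^2\mid Z\big]&\ge\mathbb E\big[(W-c)^2\mathbf 1_{A^c}\mid Z\big]\\&\ge\mathbb E[W^2\mathbf 1_{A^c}\mid Z]-2|c|\sqrt{q(1-q)}+c^2(1-q)\\&\ge\mathbb E[W^2\mathbf 1_{A^c}\mid Z]-q.\end{aligned}$$
Averaging over $Z$ and minimizing over $g$ yields
$$R(W;\widetilde Y)\le p+\mathbb E[W^2\mathbf 1_A]\le(1+s)\varepsilon+\mathbb E(W^2-s)_+.$$
Now $(*)$ gives (c), and Theorem 1 is proved. ∎

## 3. Recovering the statement of Polyanskiy and Wu

**Total variation.** Part (a) is (1) with $C=6$, for all $d$, $E$ and $n\ge2$.

**Mutual information.** Suppose $n\ge16$ and $dE\ge(\log n)^{-d}$. For any fixed $d$ and $E$, this holds for all large $n$. If $dE\ge1$, it holds for all $n\ge16$. With $\ell=\log\log n\ge1$, the bracket in (b) is at most
$$2\ell+(d+1)\ell+\tfrac d2\ell\le\tfrac92d\ell.$$
This gives (2) with $C'=9$.

**Correlation.** Each assertion follows from a choice of $s$ in (c).

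* For arbitrary $W\in L_2$, take $s=\sqrt{\log n}$. All three terms tend to zero, which proves (3).
* For bounded $W$, and in particular for finitely valued $W$, take $s=\|W\|_\infty^2$. Then $R(W;Y_n)=O(1/\log n)$.
* For sub-Gaussian $W$, choose $\kappa>0$ with $\mathbb Ee^{W^2/\kappa}\le2$, and take $s=\kappa\log\log n$. Then
$$\mathbb E(W^2-s)_+\le\kappa\,\mathbb Ee^{(W^2-s)/\kappa}\le\frac{2\kappa}{\log n},$$
so $R(W;Y_n)=O(\log\log n/\log n)$.

This completes the proof of [1, Theorem 1]. The next section is not needed for it.

## 4. The exact order of the mutual information

We prove Theorem 2.

### Upper bound

If $\lambda\le2d$, then $I(W;Y_n)\le dE/2\le d\varepsilon$, so (4) holds. Assume $\lambda>2d$.

The Lemma, Step 2 and (10) used only one property of the law of $U$: its density is at most $e^\lambda\varphi$. We may therefore use a much wider noise. Take $U$ uniform on $[-b,b]^d$, where $b^2=2\lambda/d>4$. This is allowed because, on that cube,
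$$e^\lambda\varphi\ge(2\pi)^{-d/2}\ge(2b)^{-d}.$$

The differential entropy of $U$ is $d\log(2b)$, and $\mathbb E[|X+U|^2\mid A]\le d(E/p+b^2/3)$. The Gaussian maximizes differential entropy for a given second moment, and $\log(et)\le t$. Hence
$$p\,I(X;X+U\mid A)\le\frac{pd}2\log\Big[\frac{\pi e}2\Big(\frac{\varepsilon}{2p}+\frac13\Big)\Big]\le\frac{\pi d}4\Big(\frac\varepsilon2+\frac p3\Big)\le d\varepsilon.$$
Substituting in (10) and $(*)$ proves (4). For $\varepsilon\le1$, combining (4) with $I(W;Y_n)\le dE/2$ bounds the mutual information by six times (5).

### Lower bound

We use a many-codeword version of the on–off scheme in [1, Section 4.5]. Let $n\ge3$ and $\varepsilon\le1$, and put
$$L=\log n,\qquad a=\log\frac1\varepsilon,\qquad\Lambda=L+a,\qquad k=\min\{d,\lfloor L\rfloor\},$$
$$\mu^2=480\Lambda,\qquad p=\frac{dE}{18\mu^2}=\frac{\varepsilon L}{17280\,\Lambda}.$$
Since $\Lambda\ge L\ge1$ and $17280<e^{10}$, we have $e^{-12\Lambda}\le p\le\varepsilon/17280$.

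In the ball of radius $3\mu$ in $\mathbb R^k\subseteq\mathbb R^d$, choose a maximal set that contains $0$ and has pairwise distances at least $\mu$. The balls of radius $\mu$ around its points cover the large ball, so it has at least $3^k$ points. Keep $0$ and $2^k$ other points as codewords.

Let $W=X_1$ equal $0$ with probability $1-p$, and otherwise be uniform on the nonzero codewords. Each relay, and the final receiver, decodes to the nearest codeword.

All decodings are correct unless one of the $n$ noise vectors, projected onto $\mathbb R^k$, has norm at least $\mu/2$. For $N\sim\mathcal N(0,I_k)$ we have $\mathbb Ee^{|N|^2/4}=2^{k/2}$. So the probability of any error is at most
$$n\,2^{k/2}e^{-\mu^2/16}\le e^{-28\Lambda}\le p^2.$$
In particular, the power constraint holds:
$$\mathbb E|X_j|^2\le9\mu^2(p+p^2)\le dE.$$

The entropy of $W$ is at least $p\log(1/p)+pk\log2$. Fano's inequality gives $H(W\mid Y_n)\le p^2\log(e/p^2)+p^2k\log2$. Since $p\le\varepsilon/17280$, it follows that
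$$I(W;Y_n)\ge\frac p2\Big(\log\frac1p+k\Big)\ge\frac{dE}{17280}\cdot\frac{a+k}{a+L}.$$
Finally, $k\ge\frac12\min\{d,L\}$ implies
$$\frac{a+k}{a+L}\ge\frac14\min\Big\{1,\frac{a+d}L\Big\}.$$
This proves Theorem 2. ∎

**Why (2) requires $n$ large in terms of $E$.** Take $d=1$ and $E=1/n$. Then (5) equals $E$, so some chain has $I(W;Y_n)\ge cE$ with a universal $c>0$. For large $n$ this exceeds $C'E\log\log n/\log n$, whatever the constant $C'$. A condition such as the one in Section 3 is therefore necessary. The bounds (b) and (4) hold without it.
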